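\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Anisotropy Thresholds in Hexagonal and Honeycomb Lattices, and Discrete Vortices That Have None}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vortices of the focusing discrete nonlinear Schr\"odinger equation on hexagonal and honeycomb lattices with small coupling $\varepsilon$ and anisotropy $\delta$. The vortices of the unit cells are known to terminate near $\delta=1/2$, and disappearance at some critical anisotropy has been expected for vortices in general. We prove that there are honeycomb vortices which, at fixed $\varepsilon$, remain linearly stable for every $\delta\in(0,1]$. Among mirror-symmetric, row-convex contours we determine exactly which contours and charges have this property. The smallest example has twelve sites and charge five. Other charges have a positive critical anisotropy, which can be of the order of any odd power of $\varepsilon$. We also give a stability criterion for every chordless contour and charge with three independent couplings, and we obtain the bifurcation points of the unit cells beyond leading order.
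\end{abstract}

\maketitle

\section{Introduction}

Waveguide arrays \cite{lederer} and Bose-Einstein condensates in optical lattices \cite{morsch} can trap states whose phase winds around a ring of sites. The geometry of the lattice decides which of these discrete vortices are stable. On a six-site ring, for instance, the vortex of charge two can be stable while that of charge one is not \cite{law,terhalle}. Experimental lattices are often anisotropic, so it is natural to ask how much anisotropy a vortex can withstand.

The standard model for this question is the discrete nonlinear Schr\"odinger (DNLS) equation \cite{book} near the anticontinuum (AC) limit of vanishing coupling $\varepsilon$ \cite{macaub,pkf}. Hoq, Kevrekidis and Bishop \cite{hkb} multiplied the coupling in one direction by $\delta\le1$ and examined the unit cells of the hexagonal and honeycomb lattices. They found, to leading order and numerically, that the vortices end in pitchfork bifurcations at $\delta=1/2$, and that the charge-two vortex loses stability before this point. They also argued that vortices should disappear on the way to $\delta=0$, since the honeycomb lattice then splits into chains and a chain carries no vortex. The closest other study is Ref.~\cite{aniso} on the square lattice, where the ``vortex cross'' was followed numerically to strong anisotropy. The leading-order phase equations are the flow balance conditions of Ref.~\cite{ask}. They also describe rings of Kuramoto oscillators, whose stable states were counted in Refs.~\cite{ochab,delabays}.

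Leading-order theory lets $\varepsilon\to0$ at fixed $\delta$, and cannot describe the limit $\delta\to0$ at fixed $\varepsilon$. In that limit, tunneling through the empty interior of the contour eventually dominates the weak bonds, however small $\varepsilon$ may be. Our main result, Theorem~\ref{main}, is uniform in $\delta$. It shows that a vortex of charge $n/2-1$ on a suitable honeycomb contour of $n$ sites is linearly stable for all $0<\delta\le1$. Within a natural class of contours it identifies all the charges and contours for which this happens.

The mechanism is that symmetry cancels the first-order interaction between certain adjacent chains, and the second-order interaction locks them in quadrature. A similar effect is known in magnetic multilayers \cite{slon} and in $0$--$\pi$ Josephson junctions \cite{buzdin}.

Section II sets up an exact reduction, gives the stability criterion for general contours, and treats the two unit cells. Section III states and proves the main result. Section IV lists what remains open. All results are analytical.

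\section{Theoretical Analysis}

On either lattice, consider
\begin{equation}
i\frac{du_k}{dz}=-\varepsilon\sum_l J_{kl}(u_l-u_k)-|u_k|^2u_k ,
\end{equation}
where $l$ runs over the neighbors of $k$, and $J_{kl}$ takes one of three values in $[0,1]$ according to the direction of the bond. The model of Ref.~\cite{hkb} has the values $(\delta,1,1)$, and we then call the bonds weak or strong. Put $\Lambda=1+\varepsilon\sum_lJ_{kl}$ and $u=\sqrt\Lambda\,e^{iz}v(\Lambda z)$. Then
\begin{equation}\label{dnls}
i\dot v=v-\kappa Jv-|v|^2v,\qquad \kappa=\varepsilon/\Lambda=\varepsilon+O(\varepsilon^2).
\end{equation}

A \emph{contour} $M$ is a cycle of $n$ sites without chords, meaning that only consecutive sites are neighbors. A \emph{state on $M$} is an equilibrium of Eq.~\eqref{dnls} in a fixed small $\ell^2$ neighborhood of the AC profiles, which equal $e^{i\theta_k}$ on $M$ and vanish elsewhere. States differing by a constant phase are identified. With $\varphi_k=\theta_{k+1}-\theta_k\in[0,2\pi)$ and $\psi_k=\pi-\varphi_k$, define
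\begin{equation}
S=\frac1{2\pi}\sum_k\varphi_k,\qquad q=\frac1{2\pi}\sum_k\psi_k=\frac n2-S .
\end{equation}
The integer $S$ is the charge. The convention $\varphi_k\in[0,2\pi)$ keeps it constant near the out-of-phase configuration, which has $q=0$. For the stable states found below, complex conjugation reverses $q$, so we take $q>0$.

A state is \emph{spectrally stable} if its linearization has no spectrum in ${\rm Re}\,\lambda>0$. It is \emph{linearly stable} if, in addition, the linearized flow is bounded for all time in $\ell^2$ modulo the phase mode $iv$. Constants $c,C$ depend only on $M$. Error terms in expansions of functions of the phases are analytic, and their bounds also hold for derivatives in the phases.

We use the effective action method \cite{aubry,pkf}. Equilibria are the critical points of
\[
\mathcal A=\sum_k\big(|v_k|^2-\tfrac12|v_k|^4\big)-\kappa\langle v,Jv\rangle .
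\]
Fix the phases $\theta$ on $M$. At $\kappa=0$ the Hessian of $\mathcal A$ is invertible in the remaining variables, which are the amplitudes $\rho_k$ on $M$ and the field off $M$. The implicit function theorem therefore eliminates them uniquely and gives a profile $v(\theta)$, analytic in $\theta$, $\kappa$ and the couplings. It satisfies
\begin{equation}\label{profile}
\rho_k=1-\tfrac\kappa2h_k+O(\kappa^2),\qquad v_l=\kappa f_l+O(\kappa^2)\quad(l\notin M),
\end{equation}
with $h_k=\sum_{l\in M}J_{kl}\cos(\theta_k-\theta_l)$ and $f_l=\sum_{k\in M}J_{lk}e^{i\theta_k}$. The states on $M$ are exactly the critical points of
\begin{equation}\label{E}
E(\theta)=\frac{n/2-\mathcal A(v(\theta))}{2\kappa}
=-\sum_kJ_k\cos\psi_k-\frac\kappa4\sum_{k\in M}h_k^2+\frac\kappa2\sum_{l\notin M}|f_l|^2+O(\kappa^2),
\end{equation}
where $J_k=J_{k,k+1}$. By uniqueness, $v(\theta)$ and $E$ inherit all symmetries of the problem. Since $\mathcal A$ is stationary in the eliminated variables,
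\begin{equation}\label{env}
\frac{\partial E}{\partial\theta_k}=\sum_lJ_{kl}\,{\rm Im}(\bar v_kv_l),\qquad
\frac{\partial E}{\partial J_{kl}}={\rm Re}(\bar v_kv_l).
\end{equation}
The first sum, which is the net current at $k$, vanishes at every site off $M$.

The linearization of Eq.~\eqref{dnls} is $\Omega\dot\xi=L\xi$. Here $\Omega$ is multiplication by $i$ and $L\xi=\xi-\kappa J\xi-2|v|^2\xi-v^2\bar\xi$, both regarded as real operators. On $M$ write $\xi_k=e^{i\theta_k}(\alpha_k+i\eta_k)$. At $\kappa=0$, $L$ acts as $-2$ on $\alpha$, as $0$ on $\eta$, and as $1$ off $M$.

For $|\lambda|\le1/4$ we can thus eliminate everything except $\eta$ from $(L-\lambda\Omega)\xi=0$. This leaves an analytic $n\times n$ matrix $Q(\lambda)$, which is singular exactly at the eigenvalues and equals $-\lambda^2/2$ when $\kappa=0$. Hence, for $|\lambda|\le1/8$,
\begin{equation}\label{Q}
Q(\lambda)=K+\lambda G-\tfrac12\lambda^2+O(\kappa\lambda^2),\qquad K,G=O(\kappa).
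\end{equation}
The matrices $K$ and $G$ are defined for every $\theta$. Since $2L$ is the Hessian of $\mathcal A$, at a state we have
\begin{equation}\label{K}
K=-\kappa R^{-1}E''R^{-1},\qquad R={\rm diag}(\rho_k).
\end{equation}
Note that $G=0$ if $v(\theta)$ is real up to a constant phase on each connected component of the lattice, after deleting the bonds with $J_{kl}=0$. Indeed, conjugation on each component then commutes with $L$ and anticommutes with $\Omega$, so $Q$ is even in $\lambda$.

We need a stability criterion that remains valid when $E''$ is almost singular. Part (a) below is a Krein signature count in the spirit of Refs.~\cite{pkf,kks}.

\begin{lemma}\label{stab}
For small $\kappa>0$, uniformly in the couplings, the following hold at every state on $M$.

(a) If $E''$ is positive definite modulo constants, the state is linearly stable.

(b) If the state is spectrally stable, then $E''\ge-C\|G\|^2/\kappa$. In particular, $E''\ge-C\kappa$.

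(c) If the state is invariant under a lattice symmetry of order two, and $E''$ has negative determinant on the vectors odd under this symmetry, then there is a real eigenvalue $\lambda>0$.
\end{lemma}

\begin{proof}
(a) Let $P$ be the spectral projection of $T=-\Omega L$ for $|\lambda|<1/2$. It is within $O(\kappa)$ of the projection onto $\ell^2(M)$. Its range therefore has real dimension $2n$, and $L\ge1/2$ on its kernel. The identity $LT=-T^{\top}L$ gives $LP=P^{\top}L$, so the two subspaces are $L$-orthogonal.

The eliminated block of $L$ has $n$ negative directions. By Eq.~\eqref{K}, $K$ adds $n-1$ negative directions and one null direction. Thus $L\le0$ on the range of $P$, with kernel spanned by $iv$. The quadratic form of $L$ is conserved on each of the two subspaces, and this bounds the flow modulo $iv$.

(b) Suppose the largest eigenvalue of $K$ is $\lambda_0^2/2>0$, so that $\lambda_0=O(\sqrt\kappa)$. There is a circle centered at $\lambda_0$, of radius between $\lambda_0/4$ and $\lambda_0/2$, that stays at distance $c\lambda_0$ from all zeros of $\det(K-\lambda^2/2)$. On this circle $\|(K-\lambda^2/2)^{-1}\|\le C\lambda_0^{-2}$, and the other terms of Eq.~\eqref{Q} are $O(\|G\|\lambda_0+\kappa\lambda_0^2)$. If $\|G\|\le c\lambda_0$, these terms can be switched on without any zero crossing the circle. Then $\det Q$ has a zero inside it, in the right half-plane. Spectral stability therefore requires $K\le C\|G\|^2$.

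(c) The matrix $Q$ preserves the odd vectors and is real for real $\lambda$. By Eqs.~\eqref{Q} and \eqref{K}, the determinant of its odd block has opposite signs at $\lambda=0$ and $\lambda=1/8$.
\end{proof}

We first keep the couplings away from zero. Let
\begin{equation}
\Phi=\sum_{k=1}^n\arcsin\big(J_{\min}/J_k\big),\qquad J_{\min}=\min_kJ_k .
\end{equation}

\begin{theorem}\label{general}
Let $M$ be a contour with $n>3$ in either lattice, and let $J_0,\tau>0$. There is $\varepsilon_0(M,J_0,\tau)>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$, couplings in $[J_0,1]$, and every integer $0<S<n/2$.

(a) If $\Phi\ge2\pi q+\tau$, exactly one state of charge $S$ is spectrally stable. It is linearly stable and depends analytically on the couplings.

(b) If $\Phi\le2\pi q-\tau$, no state of charge $S$ is spectrally stable.
\end{theorem}

\begin{proof}
The leading-order part of the argument follows the Kuramoto analysis of Refs.~\cite{ochab,delabays}. Consecutive bonds of $M$ turn by at most $60^\circ$, since a sharper turn would create a chord. Each lattice direction therefore occurs at least twice.

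Take a convergent sequence of spectrally stable states of charge $S$ with $\kappa\to0$. In the limit $J_k\sin\psi_k=I$ is independent of $k$. By Lemma~\ref{stab}(b), the form $\sum\omega_k\zeta_k^2$, with $\omega_k=J_k\cos\psi_k$, is nonnegative on $\sum\zeta_k=0$.

Suppose $\omega_l<0$, and choose a parallel bond $k\ne l$. Then $\omega_k=\pm\omega_l$, so the variation $\zeta_l=1$, $\zeta_k=-1$ has nonpositive energy and must lie in the kernel of the form. But its pairing with the variation $\zeta_l=1$, $\zeta_j=-1$, for a third bond $j$, is $\omega_l\ne0$. This contradiction shows that
\[
\psi_k=\arcsin(I/J_k),\qquad \sum_k\arcsin(I/J_k)=2\pi q .
\]
The sum increases from $0$ to $\Phi$ as $I$ goes from $0$ to $J_{\min}$. In case (b) there is no solution. In case (a) there is exactly one, and all its $\omega_k$ are positive. The implicit function theorem, Lemma~\ref{stab}(a) and compactness complete the proof.
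\end{proof}

For the couplings $(\delta,1,1)$ and a contour with $n_w$ weak bonds, $\Phi=n_w\pi/2+(n-n_w)\arcsin\delta$. As $\varepsilon\to0$, the stability threshold therefore tends to
\begin{equation}\label{thr}
\delta_*=\sin\frac{\pi(4q-n_w)}{2(n-n_w)}\qquad\text{if } n_w<4q<n .
\end{equation}
If $4q\le n_w$, no threshold is visible at this order, and Sec.~III is needed. For the six-site ring with $S=2$ and general couplings, the condition $\Phi>2\pi$ says that the three reciprocal couplings are the sides of an acute triangle.

From now on the couplings are $(\delta,1,1)$.

\subsection{Hexagonal Lattice}

Consider the three-site cell, with the weak bond between sites 1 and 3. We show that, for small $\varepsilon$, \emph{non-real states exist exactly when $\delta>\delta_\triangle$, where
\begin{equation}\label{tri}
\delta_\triangle=\tfrac12-\tfrac38\varepsilon+O(\varepsilon^2).
\end{equation}
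They form one conjugate pair and are linearly stable.}

The line $\theta=(-\varphi,0,\varphi)$ is fixed by reflection combined with conjugation. At $\kappa=0$ the critical points off this line are $[0,0,\pi]$ and $[\pi,0,0]$. They are nondegenerate, and they remain real states for all $\kappa$.

The critical points on the line have $\cos\varphi=\pm1$ or $-1/(2\delta)$. At these points the transverse second derivative $\partial^2_{\theta_2}E=-2\cos\varphi$ is nonzero. By symmetry and the implicit function theorem, all nearby critical points stay on the line for small $\kappa$.

On the line $E$ is even in $\varphi$, hence analytic in $p=\cos\varphi$. Each bond has one outside site adjacent to both of its ends, so $\sum|f_l|^2={\rm const}+4\delta p+2y$, with $y=2p^2-1$. Equation \eqref{E} gives
\[
\partial_pE=2+4\delta p-\tfrac\kappa2\big[2(p+\delta y)(1+4\delta p)-4p-4\delta\big]+O(\kappa^2).
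\]
This has a zero in $(-1,1)$, necessarily unique, exactly when it is negative at $p=-1$. The bracket equals $3$ at $p=-1$, $\delta=1/2$, which gives Eq.~\eqref{tri}.

At the vortex $\partial_\varphi^2E=(4\delta+O(\kappa))\sin^2\varphi>0$ and $\partial^2_{\theta_2}E=1/\delta+O(\kappa)>0$. The mixed derivative vanishes by symmetry. Lemma~\ref{stab}(a) thus applies all the way to the bifurcation point.

\subsection{Honeycomb Lattice}

On the six-site cell, let the bonds $(3,4)$ and $(6,1)$ be weak. The vortices of charge $S=1,2$ studied in Ref.~\cite{hkb} lie on the line
\[
\theta=(-\varphi,\,0,\,\varphi,\,S\pi-\varphi,\,S\pi,\,S\pi+\varphi).
\]
This line is fixed by the half-turn multiplied by $\sigma=(-1)^S$, and by reflection combined with conjugation. Critical points along it are therefore states. Put $p=\cos\varphi$, and let $y=\sigma(2p^2-1)$ be the cosine of the phase difference on a weak bond. The sum $\sum|f_l|^2$ is now constant, and
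\begin{equation}\label{hexp}
\partial_pE=4+8\sigma\delta p-\kappa\big[4p+2(p+\delta y)(1+4\sigma\delta p)\big]+O(\kappa^2).
\end{equation}
The bracket equals $-3\sigma$ at $p=-\sigma$, $\delta=1/2$. As before, \emph{the vortex exists on this line exactly for}
\begin{equation}
\delta>\tfrac12+(-1)^S\tfrac38\varepsilon+O(\varepsilon^2).
\end{equation}

(1) For $S=1$ we have $\partial_{\theta_2}^2E=-1/\delta+O(\kappa)$. By Lemma~\ref{stab}(b), this vortex is always unstable.

(2) For $S=2$, split the perturbations into even and odd ones under the half-turn. To leading order $E''$ is
\[
\delta^{-1}\big[(\eta_2-\eta_1)^2+(\eta_3-\eta_2)^2\big]+(2\delta-\delta^{-1})(\eta_1\mp\eta_3)^2 ,
\]
with the upper sign for even vectors. The even form is positive modulo constants for $\delta>1/2$. The odd form has two positive eigenvalues. Its third eigenvalue crosses zero transversally at $\delta=1/\sqrt2$, with eigenvector $(1,1,1,-1,-1,-1)$.

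Up to $O(\kappa^2)$, the crossing is found by evaluating $E''$ on this vector. Shifting $\theta_4,\theta_5,\theta_6$ by $s$ in Eq.~\eqref{E} gives
\[
\partial_s^2E=-2\delta y-2\kappa\delta^2+O(\kappa|y|+\kappa^2),
\]
so $y=-\kappa\delta+O(\kappa^2)$ and $-1/(2p)=1/\sqrt2+\kappa/4+O(\kappa^2)$. Equation \eqref{hexp} gives $\delta=-1/(2p)+\kappa/4+O(\kappa^2)$ at this point. By Lemma~\ref{stab}(a,c), \emph{the vortex is linearly stable above
\begin{equation}
\delta_s=\tfrac1{\sqrt2}+\tfrac12\varepsilon+O(\varepsilon^2)
\end{equation}
and has a real unstable eigenvalue below it.} The leading value $1/\sqrt2\approx0.707$ agrees with Eq.~\eqref{thr} and corrects the value $0.716$ given in Ref.~\cite{hkb}.

\section{The Quasi-One-Dimensional Limit}

Label the honeycomb sites by $(x,j)\in\mathbb Z^2$. Strong bonds join $(x,j)$ to $(x+1,j)$ and form chain $j$. Weak bonds join $(x,j-1)$ to $(x,j)$ for every second $x$ and form layer $j$.

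We call a contour \emph{admissible} if it is symmetric under $x\to-x$ and row-convex, meaning that it contains at most two bonds of each layer. Such a contour crosses consecutive layers $j=1,\dots,r$ at $x=\pm w_j$, and it encloses $r$ rows of $w_1,\dots,w_r$ hexagons. It meets each of the end chains $0$ and $r$ in one segment. It meets each inner chain $j$ in two segments, whose inner ends are at $x=\pm m_j$, where $m_j=\min(w_j,w_{j+1})$. Let $m_-$ and $m_+$ be the smallest and largest $m_j$.

Every sequence with $r\ge2$ and $|w_{j+1}-w_j|=1$ is admissible. Because chords are excluded, the only case with $r=1$ is the unit cell, and the only cases with $r=2$ are $(m+1,m)$ and their inversions. The contour $(2,1)$ has twelve sites.

\begin{theorem}\label{main}
For each admissible contour there are $\varepsilon_0,c,C>0$ such that the following hold for every fixed $0<\varepsilon<\varepsilon_0$.

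(a) If $r\ge3$, or if $M$ is the twelve-site contour, there is a branch of states of charge $n/2-1$ that is analytic in $\delta$ and linearly stable for all $\delta\in(0,1]$. As $\delta\to0$, the phase differences on the four weak bonds of $M$ in the first and last layers tend to $\pi/2$.

(b) If $2\le q<r/2$, there is a linearly stable branch of charge $n/2-q$ for $C\varepsilon^{2m_--1}\le\delta\le1$.

(c) If $q\ge2$ and $r\ge2$, no state of charge $n/2-q$ is spectrally stable for $0<\delta\le c\,\varepsilon^{2m_+-1}$.

(d) On the admissible contours not covered by (a), no state with $q\ne0$ is spectrally stable for $0<\delta<\delta_0(\varepsilon)$, where $\delta_0(\varepsilon)>0$.
\end{theorem}

Thus (a) lists all the charges and admissible contours that retain a stable vortex as $\delta\to0$. The contours $(2,1)$, $(1,2,1)$ and $(2,3,2)$ do so, with charges $5$, $6$ and $8$. The sixteen-site contour $(3,2)$ does not, although leading-order theory shows no threshold for its $q=1$ vortex. If the rows alternate between $m$ and $m+1$ hexagons, (b) and (c) show that the critical anisotropy for $2\le q<r/2$ is of exact order $\varepsilon^{2m-1}$.

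It suffices to prove (a) and (b) for $\delta\le\delta_1$, with a small $\delta_1>0$ that is independent of $\varepsilon$. Indeed, $\Phi=r\pi+(n-2r)\arcsin\delta$, so Theorem~\ref{general}(a) covers $[\delta_1/2,1]$. Its uniqueness statement joins the two branches on the overlap. We therefore assume below that $\kappa$ and $\delta$ are both small, with no relation between them.

\subsection{Reduction to the Segment Phases}

We work with the staggered field $(-1)^{x+j}v$, whose phase drops by $\psi_k$ along the $k$th bond of $M$. Mark the centers of the two end segments, and the sites $x=\pm m_j$ of each inner chain. As coordinates, use the $\psi_k$ on the strong bonds of $M$ and the staggered phases of the marked sites.

On an inner chain, write the marked phases as $\mu_j\pm a_j$. On the end chains, write them as $\mu_0+a_0$ and $\mu_r+a_r$. Here $a_0=0$, and $a_r$ is a fixed multiple of $\pi$ that we may choose. Put $\nu_j=\mu_j-\mu_{j-1}$.

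In these coordinates $E=-\sum_{\rm strong}\cos\psi_k+O(\kappa+\delta)$. We may therefore eliminate the strong-bond variables near $\psi_k=0$, where their Hessian is positive. The result is an analytic function $U(a,\nu)$. Its critical points are states, and by Lemma~\ref{stab}(a) those with $U''>0$ are linearly stable. Reflection combined with conjugation shows that $U$ is even in $\nu$.

At $\delta=0$ the current along a chain is conserved except at the marked sites, and it vanishes at infinity. It therefore vanishes on all the segments. Consequently
\begin{equation}\label{psi}
\psi_k=O(\delta)\quad\text{on the strong bonds of }M .
\end{equation}

\begin{lemma}\label{red}
Let $g_j=\kappa^{2m_j-1}$. Up to a constant,
\begin{equation}\label{U}
U=\sum_{j=1}^{r-1}e_j(a_j)-2\delta\sum_{j=1}^rZ_j(a_{j-1},a_j)\cos\nu_j+\delta^2U_2 ,
\end{equation}
where $U_2$ is analytic in the phases, $\kappa$ and $\delta$, the functions $e_j$ and $Z_j$ do not depend on $\delta$ at fixed $\kappa$, and
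\[
e_j'(a)=-2g_j\,(1+O(\kappa))\sin2a,\qquad Z_j=\cos(a_j-a_{j-1})+O(\kappa).
\]
For $r\ge2$, $Z_1$ vanishes exactly at $a_1=\pi/2$, and $Z_r$ vanishes exactly at $a_{r-1}=\pi/2$.
\end{lemma}

\begin{proof}
At $\delta=0$ the chains decouple. On an inner chain with $m_j=m$, the sites $|x|<m$ satisfy
\[
(1-|v_x|^2)v_x-\kappa(v_{x-1}+v_{x+1})=0 .
\]
We view this as a real tridiagonal system of size $2m-1$ with boundary data $v_{\pm m}$. The corner entry of its inverse is $\kappa^{2m-2}$ divided by a determinant equal to $1+O(\kappa^2)$. Hence
\[
{\rm Im}(\bar v_mv_{m-1})=\kappa^{2m-1}(1+O(\kappa))\,{\rm Im}(\bar v_mv_{-m}),
\]
and Eq.~\eqref{env} gives $e_j'$.

Write the staggered profile of chain $j$ at $\delta=0$ as $e^{i\mu_j}Y_j(x;a_j)$. Symmetry gives $Y_j(-x;a)=Y_j(x;-a)=\overline{Y_j(x;a)}$. The sum $2Z_j=\sum\overline{Y_{j-1}}\,Y_j$ over the bonds of layer $j$ is therefore real. By Eq.~\eqref{env}, $\partial_\delta U=-2\sum Z_j\cos\nu_j$ at $\delta=0$. At $\kappa=0$ only the two bonds of $M$ contribute to $Z_j$, which gives its leading term.

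Finally, $Y_j(x;a+\pi)=-Y_j(x;a)$, so an inner profile is odd in $x$ at $a=\pi/2$. The end profiles are even, and so the corresponding overlaps vanish.
\end{proof}

When $a_r=\pi$ we set $b_j=a_j-\pi/2$. On the range of angles used below, the last assertion of the lemma then gives
\begin{equation}\label{ends}
Z_1=-A_1\sin b_1,\qquad Z_r=A_r\sin b_{r-1},\qquad A_1,A_r=1+O(\kappa).
\end{equation}

\subsection{Stable Branches}

We look for critical points with $\nu=0$. There $\partial_\nu U$ and the mixed derivatives $\partial_a\partial_\nu U$ vanish by evenness. Put $\gamma_j=g_j/\delta$. These ratios can take any positive value.

(1) \emph{Three or more rows, $q=1$.} Take $a_r=\pi$, so that $b_0=-\pi/2$ and $b_r=\pi/2$, and let $d_j=b_j-b_{j-1}$. The leading part of $U/(2\delta)$ at $\nu=0$ is
\[
F(b)=-\sum_{j=1}^r\cos d_j+\sum_{j=1}^{r-1}\gamma_j\sin^2b_j .
\]
Its critical points satisfy
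\begin{equation}\label{EL}
\sin d_{j+1}-\sin d_j=\gamma_j\sin2b_j,\qquad j=1,\dots,r-1 .
\end{equation}

\begin{lemma}\label{lim}
Let $r\ge3$. For every $\gamma\in[0,\infty)^{r-1}$, Eq.~\eqref{EL} has exactly one solution $b^*$ with all $d_j\in[0,\pi/2]$. It is continuous in $\gamma$ and satisfies
\[
0<d_j<\tfrac\pi2,\qquad d_1,d_r\ge\tfrac\pi{2r},\qquad d_j\le\tfrac\pi3\quad(1<j<r).
\]
Moreover $F''(b^*)\ge c>0$, with $c$ independent of $\gamma$.
\end{lemma}

\begin{proof}
Consider any solution with all $d_j\in[0,\pi/2]$. Then $d_{j+1}\le d_j$ if $b_j\le0$, and $d_{j+1}\ge d_j$ if $b_j\ge0$.

Let $1<j<r$. If $b_j\le0$, then $d_j\le d_1$ and $d_1+d_j\le\pi/2$, so $d_j\le\pi/4$. The case $b_{j-1}\ge0$ is symmetric. In the remaining case $d_j\le\min(d_1,d_r)$, so $d_j\le\pi/3$.

If $d_1=\pi/2$, then $b_1=0$ and $d_2=\pi/2$, which is impossible. If $d_j=0$, then all later increments vanish when $b_j\le0$, and all earlier ones vanish when $b_j\ge0$. Either alternative contradicts the boundary values. The increments up to the first nonnegative $b_j$ are nonincreasing and add up to at least $\pi/2$, so $d_1\ge\pi/(2r)$. The same arguments apply to $d_r$.

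Thus $p_j=\cos b_j\ge\sin(\pi/2r)$ for $0<j<r$, while $p_0=p_r=0$. Using Eq.~\eqref{EL}, the diagonal entries of $F''$ can be written as
\[
\cos d_j+\cos d_{j+1}+2\gamma_j\cos2b_j=\frac{p_{j-1}+p_{j+1}}{p_j}+2\gamma_jp_j^2 .
\]
The off-diagonal entries are $-\cos d_j$. On a vector with components $p_j\zeta_j$, the quadratic form of $F''$ is therefore
\begin{equation}\label{sos}
\sum_{j=2}^{r-1}p_{j-1}p_j\Big[\cos d_j\,(\zeta_j-\zeta_{j-1})^2+(1-\cos d_j)(\zeta_{j-1}^2+\zeta_j^2)\Big]+2\sum_{j=1}^{r-1}\gamma_jp_j^4\zeta_j^2 .
\end{equation}
(This identity reflects the convexity of $-\cos(b-b')$ in $\sin b$ and $\sin b'$, a special case of the concavity result of Ref.~\cite{fid}.)

All terms in Eq.~\eqref{sos} are nonnegative, and they control the differences $\zeta_j-\zeta_{j-1}$ uniformly. By Eq.~\eqref{EL}, $\sin d_2+\gamma_1\ge\sin(\pi/2r)$, so they also control $\zeta_1$. Hence $F''\ge c$.

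All solutions in the closed region thus lie in its interior and are nondegenerate, so their number is locally constant in $\gamma$. At $\gamma=0$ the only solution is $d_j=\pi/r$.
\end{proof}

To pass from $F$ to $U$ uniformly in $\gamma$, let $\Gamma={\rm diag}(1+2\gamma_j)$. Equation \eqref{EL} and the bound on $p_j$ show that $\gamma_j\sin^2b_j^*\le C$. The matrix $B=F''(b^*)-\Gamma$ is therefore bounded, and it follows that
\[
F''(b^*)\ge c\,\Gamma,\qquad \|F''(b^*)^{-1}\Gamma\|=\|1-F''(b^*)^{-1}B\|\le C .
\]
By Lemma~\ref{red}, $\Gamma^{-1}\nabla_b(U/2\delta)$ differs from $\Gamma^{-1}\nabla F$ by $O(\kappa+\delta)$ in $C^1$. The second derivatives of $\Gamma^{-1}\nabla F$ are uniformly bounded. The map $b\mapsto b-F''(b^*)^{-1}\nabla_b(U/2\delta)$ is thus a contraction on a ball of fixed radius about $b^*$. Its fixed point $b=b^*+O(\kappa+\delta)$ is a critical point of $U$ and is continuous in the parameters.

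At this point $\partial_b^2(U/2\delta)-F''(b^*)$ is a symmetric matrix whose $j$th row is $O(\kappa+\delta)\Gamma_{jj}$. Its $(j,k)$ entry is therefore $O(\kappa+\delta)(\Gamma_{jj}\Gamma_{kk})^{1/2}$, and hence $\partial_b^2U>0$.

The other block of the Hessian is
\begin{equation}\label{nublock}
\partial_\nu^2(U/2\delta)={\rm diag}(Z_1,\dots,Z_r)+O(\delta).
\end{equation}
The inner entries are at least $1/2-O(\kappa+\delta)$. The two end entries can be small, and we must show that they dominate the error. The equation for $b_1$ reads
\[
\gamma_1(1+O(\kappa))\sin(-2b_1)=\cos b_1-\sin d_2+O(\kappa+\delta).
\]
If $|b_1|\le\pi/12$, the right side is at least $\cos(\pi/12)-\sin(\pi/3)-O(\kappa+\delta)>1/20$, so $-b_1\ge c/\gamma_1$. Otherwise $b_1<-\pi/12$, because $b_1^*<0$. In both cases Eq.~\eqref{ends} and $g_1\le\kappa$ give
\[
Z_1\ge\frac c{1+\gamma_1}\ge\frac{c\,\delta}{\kappa+\delta}.
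\]
The same bound holds for $Z_r$. For small $\kappa+\delta$ it exceeds the error in Eq.~\eqref{nublock}. Hence $U''>0$, and the state is linearly stable. Nondegeneracy also makes the branch analytic in $\delta$.

The staggered phase changes by $d_j+O(\delta)$ on each of the two weak bonds of layer $j$, and $\sum d_j=\pi$. Thus $q=1$, after conjugation if necessary. As $\delta\to0$ at fixed $\varepsilon$, every $\gamma_j$ diverges while $\gamma_j\sin2b_j$ stays bounded. Since the $b_j$ stay away from $\pm\pi/2$, they tend to zero, and $d_1,d_r\to\pi/2$. This proves (a) for $r\ge3$.

(2) \emph{The twelve-site contour.} Consider first any two-row contour $(m+1,m)$, with $a_2=\pi$ and $b=b_1$. Equation \eqref{U} becomes
\begin{equation}\label{two}
U=e_1+2\delta\sin b\,(A_1\cos\nu_1-A_2\cos\nu_2)+\delta^2U_2 .
\end{equation}
By Eq.~\eqref{profile}, the ends of each segment have amplitude $1+\kappa/2+O(\kappa^2)$ at $\delta=0$. An empty site of the staggered field carries $-\kappa$ times the sum of its excited neighbors, up to $O(\kappa^2)$. The two bonds of $M$ in either layer therefore contribute $1+\kappa$ to $A_1$ and to $A_2$. The only other term of order $\kappa$ comes from $x=\pm(m-1)$ in layer 1, and it contributes $-\kappa$ to $A_1$. Thus
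\begin{equation}\label{A}
A_1=1+O(\kappa^2),\qquad A_2=1+\kappa+O(\kappa^2).
\end{equation}

Now let $m=1$, so that $g_1=\kappa$. The marked sites cut $M$ into four arcs, each containing one weak bond. The two lower arcs have $\ell=3$ strong bonds, and the two upper arcs have $\ell=1$. At $\kappa=0$,
\[
U=\sum_\pm\Big[W_3\big(\tfrac\pi2+b\pm\nu_1\big)+W_1\big(\tfrac\pi2-b\pm\nu_2\big)\Big],
\]
where $W_\ell(\Delta)$ is the energy of an arc with total phase difference $\Delta$. It satisfies $W_\ell'=\delta\sin\psi$, with $\psi+\ell\arcsin(\delta\sin\psi)=\Delta$. For $s=O(\delta)$ this gives
\[
W_\ell'\big(\tfrac\pi2+s\big)=\delta-\tfrac\delta2(s-\ell\delta)^2+O(\delta^5),\qquad
W_\ell''\big(\tfrac\pi2+s\big)=\delta(\ell\delta-s)+O(\delta^3).
\]
By Eqs.~\eqref{two} and \eqref{A}, switching on $\kappa$ adds
\[
e_1-2\delta\kappa\sin b\cos\nu_2+O(\delta\kappa^2)\sin b+O(\delta^2\kappa)
\]
to $U$. Put $b=\delta\beta$ with $0\le\beta\le2$. At $\nu=0$ we obtain
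\begin{align*}
\delta^{-1}\partial_bU&=(4\kappa+8\delta^2)\beta-(2\kappa+8\delta^2)+(\kappa+\delta^2)\,O(\kappa+\delta),\\
\partial_b^2U&=(4\kappa+8\delta^2)\,(1+O(\kappa+\delta)),\\
\partial_\nu^2U&=2\delta^2\big[{\rm diag}(3-\beta,\,1+\beta)+O(\kappa+\delta)\big].
\end{align*}
There is a unique zero of $\partial_bU$ in this interval, at
\[
\beta=\frac{\kappa+4\delta^2}{2\kappa+4\delta^2}+O(\kappa+\delta).
\]
The fraction lies in $[1/2,1]$, so $U''>0$. The state has $q=1$, and $b\to0$ as $\delta\to0$. This completes (a).

(3) \emph{Higher windings.} Let $2\le q<r/2$ and take $a_r=q\pi$. Up to a constant,
\[
\frac U{2\delta}=-\sum_j\cos(a_j-a_{j-1})\cos\nu_j+O\big(\kappa+\delta+\max_j\gamma_j\big).
\]
Since $q\pi/r<\pi/2$, the leading term has a nondegenerate minimum at $a_j=jq\pi/r$, $\nu=0$. This minimum persists when $\delta\ge C\max_jg_j$, which proves (b).

\subsection{Loss of Stability}

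Consider any spectrally stable state on $M$, not necessarily symmetric. On each strong bond, stationarity gives $\sin\psi_k=O(\kappa+\delta)$. Lemma~\ref{stab}(b) excludes $\psi_k$ near $\pi$. The state is therefore a critical point of $U$, and Eq.~\eqref{U} gives
\begin{equation}\label{lock}
g_j|\sin2a_j|\le C\delta .
\end{equation}

We next sharpen the bound on $G$. At $\delta=0$, with $\psi_k=0$ on the segments, $G$ is block diagonal over the chains, and the end blocks vanish. On inner chain $j$, replace $\kappa$ on the $2m_j$ bonds between the marked sites by independent variables. The block $G_j$ is analytic in them. It vanishes if any one of them is zero, because each half of the chain is then real up to a phase. It also vanishes when $\sin2a_j=0$. Hence
\[
\|G_j\|\le C\kappa^{2m_j}|\sin2a_j|\le C\kappa\delta ,
\]
by Eq.~\eqref{lock}. Since $G/\kappa$ is analytic, restoring $\delta$ and the angles \eqref{psi} changes $G$ by $O(\kappa\delta)$. Lemma~\ref{stab}(b) now gives $E''\ge-C\kappa\delta^2$. The form $U''$ is the restriction of $E''$ to a graph of bounded slope, so
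\begin{equation}\label{semi}
U''\ge-C\kappa\delta^2 .
\end{equation}

(1) \emph{The case $q\ge2$.} Let $r\ge2$ and $\delta\le c\min_jg_j$, with $c$ small. By Eq.~\eqref{lock}, each inner $a_j$ is close to a multiple of $\pi/2$. We have
\[
\partial_{a_j}^2U=-4g_j(\cos2a_j+O(\kappa))+O(\delta),
\]
so Eq.~\eqref{semi} excludes the multiples of $\pi$. The pair $(\mu_j,a_j)$ is defined only up to adding $(\pi,\pi)$, and we may thus take every inner $a_j$ close to $\pi/2$.

Then $Z_j\ge1/2$ in each inner layer. Stationarity in $\nu_j$ and Eq.~\eqref{semi} force $\nu_j=O(\delta)$ modulo $2\pi$. The $\psi_k$ on the inner weak bonds are therefore small.

The two $\psi_k$ in the first layer lie in $(-\pi,\pi]$. Modulo $2\pi$ their sum is $\pm2a_1+O(\delta)$, so the sum is close to $\pi$ or to $-\pi$. The same holds in the last layer. Hence $|q|\le1$, which proves (c).

(2) \emph{The unit cell.} For $r=1$ take $a_1=0$, so that $Z_1=1+O(\kappa)$. The same argument gives $\nu_1=O(\delta)$, and hence $q=0$.

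(3) \emph{Two rows with $m\ge2$.} Fix $\varepsilon$ and take spectrally stable states along a sequence $\delta\to0$. Then $\kappa$ has a positive limit, and $g=g_1\le\kappa^3$. By case (1) and Eq.~\eqref{lock}, we may write $b=\delta\beta$ with $\beta$ bounded. After passing to a subsequence, $(\beta,\nu)$ converges.

By Eq.~\eqref{two}, $\delta^{-2}U$ converges in $C^2$, up to a constant, to
\[
2\tilde g\beta^2+2\beta H+U_2,\qquad H=A_1\cos\nu_1-A_2\cos\nu_2 .
\]
Here $\tilde g=g(1+O(\kappa))$, and $A_1$, $A_2$, $U_2$ are evaluated at $b=\delta=0$. Eliminating $\beta$ leaves $V(\nu)=-H^2/(2\tilde g)+U_2$. The limit point satisfies $V'=0$ and, by Eq.~\eqref{semi}, $V''\ge-C\kappa$. Since $U_2$ is bounded in $C^2$ uniformly in $\kappa$, these conditions imply
\[
|H\sin\nu_i|\le Cg,\qquad H\cos\nu_1\ge A_1\sin^2\nu_1-Cg,\qquad -H\cos\nu_2\ge A_2\sin^2\nu_2-Cg .
\]
Multiplying the last two inequalities by $|\sin\nu_i|$ gives $|\sin\nu_i|^3\le Cg$. Thus $\cos\nu_i=\pm1+O(\kappa^2)$.

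Equation \eqref{A} now gives $|H|\ge\kappa-O(\kappa^2)$, which is much larger than $g$. It follows that $H\cos\nu_1>0>H\cos\nu_2$. One of the angles $\nu_i$ is therefore close to $0$ and the other is close to $\pi$. The two layers then contribute approximately $\pi$ and $-\pi$ to $\sum\psi_k$, so $q=0$. This proves (d) and completes the proof of Theorem~\ref{main}.

\section{Conclusions and Future Challenges}

The loss of vortices found in Ref.~\cite{hkb} is a property of particular contours and charges. We have located it beyond leading order on the unit cells, and given the limiting threshold on every chordless contour. On larger honeycomb contours the critical anisotropy can be a power of the coupling, or it can be absent. In the latter case the vortex stays linearly stable for all $\delta>0$. It tends to a stack of one-dimensional solitons whose two outer chains are in quadrature with their neighbors. Each chain is then real up to a phase, so this is consistent with the absence of vortices in one dimension.

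Several questions remain. Our constant $\varepsilon_0$ is not explicit and depends on the contour, and it would be useful to know how far in $\varepsilon$ the twelve-site vortex remains stable. The exponents in Theorem~\ref{main}(b,c) agree only when $m_-=m_+$. Contours without mirror symmetry are not classified in the limit $\delta\to0$, since this requires deciding when the overlaps between adjacent chains vanish. Finally, the stability proved here is linear. The internal modes have negative Krein signature, so the nonlinear evolution over long distances is a separate problem.

\end{document}
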